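# A short proof of Muñoz's gluing formula for Donaldson invariants

Claude

*Autonomous unpublished manuscript*

**Abstract.** We reprove Muñoz's formula for the Donaldson series of a connected sum along a surface of genus $g\ge2$. The sum operation is multiplication in a finite-dimensional algebra, so it is governed by $2g-1$ universal power series. One symmetry identity and the derivative of one quartic polynomial determine all of these series, for all $g$.

## 1. The theorem

Manifolds are smooth, connected and oriented, and we identify $H^2$ with $H_2$ on closed 4-manifolds. Let $X$ be closed and homology oriented, with $b_1=0$ and $b^+>1$ odd. For $w\in H^2(X;\mathbb Z)$, the Donaldson invariant $D^w_X$ is a linear function on
$$\mathbb A(X)=\operatorname{Sym}(H_0(X)\oplus H_2(X))\otimes\Lambda^*H_1(X),$$
where $H_r$ has degree $4-r$. Let $x$ be the class of a point and put
$$\mathbb D^w_X(h)=D^w_X\big((1+\tfrac x2)e^{h}\big).$$
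The manifold has *simple type* if its invariants vanish on multiples of $x^2-4$.

Let $\Sigma$ be a closed surface of genus $g\ge2$, let $N=\Sigma\times D^2$, and let $Y=\partial N$. Suppose $\Sigma$ is embedded with square zero in $X_1$ and $X_2$. Let $X_j^\circ$ be the complement of a tubular neighbourhood. Form
$$X=X_1^\circ\cup_YX_2^\circ$$
using any identification of the boundary circle bundles.

Classes on $X$ and $X_j$ *agree* if they have the same restriction to $X_j^\circ$. Let $\mathcal H\subset H_2(X;\mathbb Q)$ consist of the classes whose intersection with $Y$ is a multiple of $[S^1]$.

**Theorem** (Muñoz [M1, Theorem 9]). *Let $X_1,X_2$ have $b_1=0$, odd $b^+>1$ and simple type. Let $w,w_1,w_2$ be integral classes that agree, with $w\cdot\Sigma$ odd and $w^2\equiv w_1^2+w_2^2\pmod 4$. Write*
$$\mathbb D^{w_1}_{X_1}(h)=e^{h^2/2}\sum_K a_{K,w_1}e^{K\cdot h},\qquad \mathbb D^{w_2}_{X_2}(h)=e^{h^2/2}\sum_L b_{L,w_2}e^{L\cdot h}.$$
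*Let $h\mapsto(h_1,h_2)$ be a linear map on $\mathcal H$ such that $h_j$ agrees with $h$ and $h^2=h_1^2+h_2^2$. Give $X$ the induced homology orientation. Then, for $h\in\mathcal H$,*
$$
\begin{aligned}
\mathbb D^w_X(th)=2^{7g-9}e^{t^2h^2/2}\Big(&-\sum_{K\cdot\Sigma=L\cdot\Sigma=2g-2}a_{K,w_1}b_{L,w_2}\,e^{t(K\cdot h_1+L\cdot h_2+2\Sigma\cdot h)}\\
&+(-1)^g\sum_{K\cdot\Sigma=L\cdot\Sigma=2-2g}a_{K,w_1}b_{L,w_2}\,e^{t(K\cdot h_1+L\cdot h_2-2\Sigma\cdot h)}\Big).
\end{aligned}
$$

Muñoz also assumes that $X$ has simple type, and later showed that this is automatic [M4]. We use neither the assumption nor that result.

**The overall sign.** The induced homology orientation is defined by Mayer–Vietoris from those of $X_1,X_2$ and an orientation of $H^1(Y)$ [M1, Remark 8]. The last choice is left unspecified there, and reversing it negates $D^w_X$. Thus the theorem asserts the formula for one of the two choices, depending only on $g$.

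### Previous work

The formula answers a conjecture of Morgan and Szabó (see [M1]). The simplest complete proof I know is Muñoz's. It consists of [M2], for genus two, and [M1], which uses that case as an input.

The later descriptions of the Floer and Fukaya–Floer rings of $Y$ [M3, M4] build on [M1]. They also use the relations in the cohomology ring of the moduli space of stable bundles. Daemi and Xie [DX] adapt the method to $U(3)$. The Seiberg–Witten analogue for extremal classes is due to Morgan, Szabó and Taubes [MST].

### What is new

The contribution is a simpler proof, with three changes.

1. **The shape of the formula is formal** (§4). It follows from the orthogonality of characters. This replaces the King–Newstead relations and the successive changes of basis in [M1].
2. **One identity gives all the coefficients** (§5). With a suitable bundle, the example used to find the extremal terms also forces all other terms to vanish. This removes the auxiliary family of K3 surfaces and the connected-sum vanishing theorem. It also removes the need to prove simple type for the test sums or to find their basic classes.
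3. **Genus two reduces to a quartic** (§6). Its double root gives the vanishing of the middle term, and its derivative gives both the constant $32$ and the exponent $2$. This replaces the wall-crossing calculation on a ten-dimensional moduli space in [M2].

Following [DX], we also use a Morse–Bott inequality in place of the Dostoglou–Salamon theorem. We do not need the degeneration of the Fukaya–Floer spectral sequence.

Several ideas are retained from Muñoz: testing against $\Sigma\times D^2$ with a triangular matrix [M1], the manifolds with two decompositions and the use of the flat moduli space in genus two [M1, M2], and the ring viewpoint [M3]. We prove what we need of them. The only statement quoted from his papers is his formulation of the general gluing theorem (D) below.

## 2. Quoted results

None of these results is specific to connected sums along surfaces of genus at least two.

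**(A) Structure of the invariants** [KM]. One always has $D^{w+2u}=(-1)^{u^2}D^w$. For $X$ as in §1, $D^w_X$ vanishes outside degrees congruent to $2d$ modulo $8$, where
$$d=-w^2-\tfrac32(1+b^+).$$
If $X$ has simple type, then
$$\mathbb D^w_X(h)=e^{h^2/2}\sum_Ka_{K,w}e^{K\cdot h},\qquad a_{K,w}=(-1)^{(w^2+K\cdot w)/2}a_K .$$
The sum is over finitely many characteristic classes $K$, and $a_K$ is independent of $w$. Moreover $|K\cdot\Sigma|\le2g-2$ for an embedded surface of genus $g\ge1$ and square zero.

**(B) Elliptic surfaces and blow-ups** [KM, FS1, FS2]. Let $E(m)$, $m\geq2$, be the simply connected elliptic surface with Euler characteristic $12m$, no multiple fibres, and fibre $T$. Its blow-up with exceptional classes $E_l$ has simple type, and
$$\mathbb D^0(h)=\pm e^{h^2/2}\sinh^{m-2}(T\cdot h)\prod_l\cosh(E_l\cdot h).$$

**(C) Flat connections on $\Sigma$** [N1, N2, T]. Let $M$ be the moduli space of stable rank two bundles on $\Sigma$ with fixed determinant of odd degree. It is a closed manifold of dimension $6g-6$, and the map $\mu:\mathbb A(\Sigma)\to H^*(M)$ is onto. For $g=2$, $M$ is an intersection of two quadrics in $\mathbb{CP}^5$, with Betti numbers $1,0,1,4,1,0,1$ and hyperplane class $2\mu(\Sigma)$. In particular $\int_M\mu(\Sigma)^3=\frac12$.

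**(D) Gluing** ([BD], as stated in [M4, §3 and Theorem 3.1]). Fix an odd integer $k$ and a union $\delta\subset Y$ of parallel copies of $S^1$. There is a finite free complex over $\mathbb C[[t]]$ which reduces at $t=0$ to the $\mathbb Z/4$-graded Floer complex of $Y$ with $w_2=[S^1]$. Let $V$ be its homology over the field
$$\mathbb F=\mathbb C((t)).$$

A compact homology-oriented 4-manifold $W_1$, with 2-chains $w_1,h_1$ such that $\partial(W_1,w_1,h_1)=(Y,kS^1,\delta)$, defines a linear map $\phi_{W_1}:\mathbb A(W_1)\to V$. A triple with the opposite boundary defines $\psi_{W_2}:\mathbb A(W_2)\to V^*$. Their union $(W,w,h)$, with the Mayer–Vietoris homology orientation, satisfies
$$(D^w_W+D_W^{w+\Sigma})(z_1z_2e^{th})=\langle\phi_{W_1}(z_1),\psi_{W_2}(z_2)\rangle .$$
If $b^+(W)=1$, the left side is computed using a metric with a long neck.

**(E) The Morse–Bott inequality** [DX, Proposition 3.3]. If the Chern–Simons functional of an admissible bundle is Morse–Bott, then the dimension of Floer homology is at most the total Betti number of the critical set.

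On $Y$, a flat connection with $w_2=[S^1]$ is irreducible on $\Sigma$, so its holonomy around $S^1$ is central. The critical set is therefore $M$. It is Morse–Bott because $H^1(Y;\mathrm{ad})=H^1(\Sigma;\mathrm{ad})$. (The $\mathbb Z/8$-graded convention of [DX] doubles both the critical set and the Floer homology.) The rank of a matrix over $\mathbb C[[t]]$ is at least its rank at $t=0$, so
$$\dim_{\mathbb F}V\le\dim H^*(M).\tag{1}$$

## 3. The sum operation is multiplication

Write $\widetilde D=D^w+D^{w+\Sigma}$. Let $A$ be the even-degree part of $\mathbb A(\Sigma)\otimes\mathbb F$. It is a commutative algebra. We write $\alpha\in A$ for the class of $\Sigma$.

A *marked manifold* is a closed homology-oriented $X$, with $b_1=0$ and odd $b^+>1$, together with:

- an embedding $N\subset X$;
- an integral 2-cycle $w$ meeting $N$ in $k(\mathrm{pt}\times D^2)$, with $k$ odd;
- a rational 2-cycle $h$ meeting $N$ in $\mathrm{pt}\times D^2$.

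It defines a linear function
$$Z_X:A\to\mathbb F,\qquad Z_X(z)=\widetilde D_X(ze^{th}).$$
Since $b_1=0$, this function vanishes on monomials involving $H_1(\Sigma)$. It therefore does not depend on how $N$ is parametrised.

Two marked manifolds with the same $k$ have a marked sum $X_1\#_\Sigma X_2$: glue the complements and the cycles, and take a new copy of $N$ in the neck. The sum has
$$b_1=0,\qquad b^+=b^+(X_1)+b^+(X_2)+2g-1.$$
The squares of the cycles add, since the discs $\mathrm{pt}\times D^2$ can be displaced from themselves. Hence
$$d=d_1+d_2-3(g-1).\tag{2}$$

Let $S=N\cup N=\Sigma\times S^2$ and $B=\mathrm{pt}\times S^2$. Fix metrics and homology orientations on the two halves. Using a long neck and $w=B$, put
$$\tau(z)=\widetilde D_S(ze^{tB}).$$
By (A), replacing $w=B$ by an odd multiple does not change $\tau$.

**Lemma 1.** *The function $\widetilde D_S$ vanishes outside degrees $6g-6,\ 6g-2,\ 6g+2,\dots$. In degree $6g-6$ it equals $\sigma\int_M\mu(\cdot)$ for a fixed sign $\sigma$, where $\mu(B)=0$.*

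*Proof.* The moduli space of charge $\kappa\ge0$ has dimension $8\kappa+6g-6$. Here $\kappa\in\mathbb Z$ for $w=B$, and $\kappa\in\frac12+\mathbb Z$ for $w=B+\Sigma$.

For $\kappa=0$ the connections are flat, hence pulled back from $\Sigma$. They are regular, because $H^2(S;\mathrm{ad})=0$ by the Künneth formula. So this moduli space is $M$. Its universal bundle is pulled back from $M\times\Sigma$, which gives $\mu(B)=0$. ∎

Define
$$R=A\big/\{y:\tau(yz)=0\text{ for all }z\in A\}.$$
This algebra depends only on $g$, and $\tau(yz)$ is a nondegenerate pairing on it. By (C), we can choose monomials $y_a\in\mathbb A(\Sigma)$ whose images form a basis of $H^*(M)$.

**Proposition 2.** *The $y_a$ of even degree span $R$. Each marked manifold has a unique class $[X]\in R$ such that $Z_X(z)=\tau([X]z)$ for all $z\in A$. Moreover*
$$[X_1\#_\Sigma X_2]=[X_1][X_2].$$

*Proof.* We may apply (D) after multiplying the rational cycles by a common denominator $n$ and replacing $t$ by $t/n$. Give $X_j^\circ$ the homology orientation for which capping with $N$ recovers that of $X_j$. The sum then has the induced orientation of §1, for a fixed orientation of $H^1(Y)$.

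Consider the matrix
$$\langle\phi_N(y_a),\psi_N(y_b)\rangle=\tau(y_ay_b).$$
Set $t=0$ and order the $y_a$ by degree. By Lemma 1, the entries vanish when $\deg y_a+\deg y_b<6g-6$. When equality holds they give the Poincaré pairing of $M$, up to the sign $\sigma$. The matrix is thus block triangular and invertible at $t=0$, and hence invertible over $\mathbb F$. By (1), the vectors $\phi_N(y_a)$ form a basis of $V$.

In particular $\phi_{X_1^\circ}(1)=\phi_N(y)$ for some linear combination $y$ of the $y_a$. Pairing with $\psi_N(z)$ and with $\psi_{X_2^\circ}(z)$ gives
$$Z_{X_1}(z)=\tau(yz),\qquad Z_{X_1\#_\Sigma X_2}(z)=Z_{X_2}(yz)\qquad(z\in A).$$
All these invariants vanish in odd degree, so we may replace $y$ by its even part. The first equation defines $[X_1]$, uniquely by nondegeneracy. The second then gives the product formula. The same argument, applied to $\phi_N(u)$ for $u\in A$, gives the spanning statement. ∎

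## 4. Universal multipliers

In this section $p$ and $q$ range over the integers of absolute value less than $g$. Call a marked manifold *split, with coefficients $a_p\in\mathbb F$*, if $Z_X$ vanishes on multiples of $x^2-4$ and
$$\mathbb D_X^{w+r\Sigma}(s\Sigma+th)=e^{st}\sum_p(-1)^{r(p+1)}a_p(t)e^{2ps}\qquad(r=0,1).\tag{3}$$
By (A), a marked manifold of simple type is split, with
$$a_p(t)=e^{t^2h^2/2}\sum_{K\cdot\Sigma=2p}a_{K,w}e^{tK\cdot h}.\tag{4}$$

We restate (3) in terms of $Z_X$. Define algebra homomorphisms $\chi_p:A\to\mathbb F$ which kill all monomials involving $H_1(\Sigma)$ and satisfy
$$\big(\chi_p(\alpha),\chi_p(x)\big)=\begin{cases}(2p+t,\ 2),&p\text{ odd},\\(2ip-t,\ -2),&p\text{ even}.\end{cases}$$
Replacing $w$ by $w+\Sigma$ changes $d$ by $2$ modulo $4$. The degree condition in (A) therefore gives, for any $u\in H_2(X)$,
$$
\begin{aligned}
\widetilde D\big((1+\tfrac x2)e^u\big)&=\mathbb D^w(u)+\mathbb D^{w+\Sigma}(u),\\
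\widetilde D\big((1-\tfrac x2)e^u\big)&=i^{-d}\big(\mathbb D^w(iu)-\mathbb D^{w+\Sigma}(iu)\big).
\end{aligned}
$$
Taking $u=s\Sigma+th$, we see that $X$ is split with coefficients $a_p$ if and only if
$$Z_X=\sum_{p\text{ odd}}a_p(t)\chi_p+i^{-d}\sum_{p\text{ even}}a_p(it)\chi_p.\tag{5}$$

**Proposition 3.** *There are series $c_{g,p}\in\mathbb F$, depending only on $g$ and $p$, with the following property. If $X_1,X_2$ are split with coefficients $a_p,b_p$, then $X_1\#_\Sigma X_2$ is split with coefficients $c_{g,p}a_pb_p$.*

*Proof.* We need only consider those $p$ for which $a_p\neq0$ for some split $X$. (Formula (7) below shows that this is every $p$.)

The values $\chi_q(\alpha)$ are distinct, so there is a polynomial $\ell\in\mathbb F[\alpha]$ with $\chi_p(\ell)=1$ and $\chi_q(\ell)=0$ for $q\ne p$. By (5), a scalar multiple $\xi_p$ of $\ell\cdot[X]$ satisfies
$$\tau(\xi_pz)=\chi_p(z)\qquad(z\in A).$$
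This equation shows that $\chi_p$ descends to $R$. It also determines $\xi_p\in R$ independently of $X$.

Since $\tau(y\xi_pz)=\chi_p(y)\tau(\xi_pz)$ for all $z$, we have $y\xi_p=\chi_p(y)\xi_p$. Computing $\alpha\xi_p\xi_q$ in two ways gives $\xi_p\xi_q=0$ for $p\ne q$. Also $\xi_p^2=\chi_p(\xi_p)\xi_p$.

Now (5) expresses $[X_1]$ and $[X_2]$ as combinations of the $\xi_p$. Multiply these expressions and use Proposition 2 and (2). The result has the form (5), with coefficients $c_{g,p}a_pb_p$, where
$$c_{g,p}(t)=\chi_p(\xi_p)\quad(p\text{ odd}),\qquad c_{g,p}(it)=i^{g-1}\chi_p(\xi_p)\quad(p\text{ even}).\tag{6}$$
∎

## 5. One identity for the multipliers

We glue an $m\times n$ array of copies of a rational surface, and compute its invariants by rows and by columns.

**The building block.** Blow up eight of the nine base points of a generic pencil of plane cubics. Take two smooth members, which now meet only at the ninth point. Blow up one further point on each, away from their intersection.

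Call the result $P$, the two tori $T_1,T_2$, and the last two exceptional spheres $E_1,E_2$, where $E_j$ meets $T_j$. Then $T_j^2=0$ and $T_1\cdot T_2=1$. The class
$$C=T_1-E_2=T_2-E_1$$
satisfies $C\cdot T_j=0$ and $C\cdot E_j=1$. Represent it by a cycle disjoint from $T_1\cup T_2$.

Slide the centre of the blow-up $E_1$ along its cubic to the ninth base point. This identifies $(P,T_1)$ with $E(1)\#\overline{\mathbb{CP}}{}^2$ and a regular fibre, with $E_2$ as the extra exceptional sphere. The same holds with the indices exchanged. Frame each $T_j$ by the corresponding fibration.

**The array.** Let $U\subset S^2=\mathbb C\cup\{\infty\}$ be a disc with $0$ and $\infty$ in its interior. The Pontryagin–Thom construction gives maps $\pi_j:P\to S^2$ such that $\pi_j^{-1}(U)=T_j\times U$ is a thin framed neighbourhood, on which $\pi_j$ is the projection. Choose the neighbourhoods plumbed, so that $(\pi_1,\pi_2)$ identifies their intersection with $U\times U$. Put
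$$G_{m,n}=\{(y,u,v)\in P\times S^2\times S^2:\ \pi_1(y)=u^m,\ \pi_2(y)=v^n\}.$$
This is a smooth branched cover of $P$.

The surface $\Sigma=\{v=0\}$ is the $m$-fold cyclic cover of $T_2$ branched at two points, so it has genus $m$. Likewise $\Sigma'=\{u=0\}$ has genus $n$. Both have square zero, and they meet once, positively. Let $\widetilde C$ be the preimage of $C$. For $m\ge2$, mark $G_{m,n}$ along $\Sigma$ by
$$w=\Sigma'+\widetilde C,\qquad h=\Sigma'.$$

Under $v\mapsto v^n$, the preimage of $U$ is a sphere with $n$ holes. Each hole maps diffeomorphically onto the complement of $U$. Hence $G_{m,n}$ consists of $\Sigma$ times this holed sphere, together with $n$ copies of $G_{m,1}^\circ$. In other words, *$G_{m,n}$ is the marked sum of $n$ copies of $G_{m,1}$.*

For the same reason, $G_{m,1}$ is the sum of $m$ copies of $P$ along $T_1$. So it is $E(m)\#m\overline{\mathbb{CP}}{}^2$, with fibre $\Sigma'$ and with the $m$ lifts of $E_2$ as exceptional spheres.

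The surface $\Sigma$ meets the fibre and each exceptional sphere once. The class $w$ evaluates to $0$ on the fibre and to $1$ on each exceptional sphere. By (A), using this $w$ changes each $\cosh$ in (B) to $\sinh$, up to an overall sign. Therefore
$$\mathbb D^w_{G_{m,1}}(s\Sigma+t\Sigma')=\pm e^{st}\sinh^{2m-2}s=\pm e^{st}\sum_{|p|<m}\beta_{m,p}e^{2ps},\tag{7}$$
where
$$\beta_{m,p}=(-1)^{m-1-p}\,4^{1-m}\binom{2m-2}{m-1+p}.$$
*Every $\beta_{m,p}$ is nonzero.* This is the purpose of $C$. Without it we would get $\sinh^{m-2}s\,\cosh^ms$, whose $p=0$ coefficient vanishes for odd $m$.

Proposition 3 and (3) now give
$$\mathbb D^{\Sigma+\Sigma'+\widetilde C}_{G_{m,n}}(s\Sigma+t\Sigma')=\pm e^{st}\sum_{|p|<m}(-1)^p\beta_{m,p}^{\,n}\,c_{m,p}(t)^{n-1}e^{2ps}.$$
Taking $n=2$ shows that each $c_{m,p}$ lies in $\mathbb C[[t]]$, since the functions $e^{2ps}$ are linearly independent.

For $m,n\ge2$, the left side can equally be computed by decomposing along $\Sigma'$. This exchanges $(m,s)$ with $(n,t)$, and can change the homology orientation only by a sign. Taking $(m,n)=(g,2)$, we obtain
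$$\boxed{\ \sum_{|p|<g}(-1)^p\beta_{g,p}^2\,c_{g,p}(t)\,e^{2ps}=\pm\sum_{|q|\le1}(-1)^q\beta_{2,q}^{\,g}\,c_{2,q}(s)^{g-1}e^{2qt}.\ }\tag{8}$$

## 6. A quartic

**Lemma 4.** *We have $c_{2,0}=0$ and $c_{2,\pm1}(t)=\pm32\sigma(1\pm2t)+O(t^2)$.*

*Proof.* Let $g=2$. By (C) and Proposition 2, $R$ is spanned by $1,\alpha,\alpha^2,\alpha^3$. Thus $R=\mathbb F[\alpha]/(f)$ for a monic polynomial $f$ of degree at most four. By (7), the three characters $\chi_{\pm1},\chi_0$ descend to $R$. So $f$ has the distinct roots
$$\lambda_{\pm1}=t\pm2,\qquad\lambda_0=-t.$$

By (C) and Poincaré duality on $H^3(M)$, there are $\gamma,\gamma'\in H_1(\Sigma)$ with $\int_M\mu(\gamma\gamma')\neq0$. Put $\nu=\gamma\gamma'$. Then $\tau(\nu)|_{t=0}\ne0$, so $\nu\neq0$ in $R$, whereas $\nu^2=0$. Hence $f$ has a repeated root $\rho$. It follows that $f$ is a quartic and $\rho$ is one of the three roots above.

The nilpotent elements of $R$ are the scalar multiples of $f/(\alpha-\rho)$, so $\alpha\nu=\rho\nu$. Since $\alpha\nu$ has degree $8$, Lemma 1 gives $\tau(\alpha\nu)|_{t=0}=0$. Therefore $\rho(0)=0$, and
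$$f=(\alpha-t-2)(\alpha-t+2)(\alpha+t)^2 .$$

Put $f_p=f/(\alpha-\lambda_p)$. Then $zf_p=\chi_p(z)f_p$ for all $z\in R$, so $f_p=\tau(f_p)\xi_p$ by nondegeneracy. Applying $\chi_p$ gives
$$\chi_p(\xi_p)=\frac{f'(\lambda_p)}{\tau(f_p)}.$$

For $r\le3$, Lemma 1 gives $\widetilde D_S(\alpha^rB)=0$: either the degree is wrong, or $r=2$ and $\mu(B)=0$. It also gives $\widetilde D_S(\alpha^r)=0$ for $r<3$, and $\widetilde D_S(\alpha^3)=\sigma/2$. Each $f_p$ is a monic cubic over $\mathbb C[t]$, so
$$\tau(f_p)=\sigma/2+O(t^2).$$
Finally $f'(-t)=0$ and $f'(t\pm2)=\pm16(1\pm t)^2$. The lemma follows from (6). ∎

## 7. Proof of the theorem

**The multipliers.** Since $c_{2,0}=0$, the right side of (8) is annihilated by $\partial_t^2-4$. The $e^{2ps}$ are independent and the $\beta_{g,p}$ are nonzero, so every multiplier satisfies $c''=4c$. Lemma 4 supplies the initial conditions in genus two, and gives
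$$c_{2,\pm1}(t)=\pm32\sigma e^{\pm2t}.$$
As $\beta_{2,\pm1}=\frac14$, the right side of (8) is therefore
$$\pm2^{3g-5}\big(e^{(2g-2)s+2t}+(-1)^{g-1}e^{-(2g-2)s-2t}\big).$$
Compare the coefficients of $e^{2ps}$, using $\beta_{g,\pm(g-1)}^2=2^{4-4g}$. For a sign $\eta$ depending only on $g$, we get
$$c_{g,g-1}=\eta\,2^{7g-9}e^{2t},\qquad c_{g,1-g}=(-1)^{g-1}\eta\,2^{7g-9}e^{-2t},\qquad c_{g,p}=0\ \ (|p|<g-1).\tag{9}$$
Reversing the orientation of $H^1(Y)$ negates all the multipliers. Choose the orientation for which $\eta=-1$.

Proposition 3, together with (4), (9) and the case $r=s=0$ of (3), now proves the theorem for marked sums.

**Reduction to marked sums.** Let $X$ be as in the theorem. Absorb the gluing identification into the parametrisation of $N\subset X_2$.

Suppose that classes $u,u_1,u_2$ agree, all integral or all rational, and put $k=u\cdot\Sigma$. Represent $u$ by a cycle meeting $Y$ in $k(\mathrm{pt}\times S^1)$. Cut it along $Y$ and cap both halves with discs. The kernel of restriction from $X_j$ to $X_j^\circ$ is generated by $\Sigma$, so the capped cycles represent classes $u_j+r_j\Sigma$. By moving a multiple of $\Sigma$ across the neck we may assume $r_2=0$. Since squares add,
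$$u^2-u_1^2-u_2^2=2kr_1 .$$

For $u=w$, the hypotheses force $r_1$ to be even. By (A), replacing $w_1$ by $w_1+r_1\Sigma$ then changes no invariant. For $u=h$ with $h\cdot\Sigma=1$, they force $r_1=0$. So in this case $(X,w,h)$ is a marked sum, and the formula holds.

Rescaling $t$ gives the formula whenever $h\cdot\Sigma\ne0$. Such classes form the complement of a hyperplane in $\mathcal H$, because $w\in\mathcal H$. Since $h\mapsto(h_1,h_2)$ is linear, each Taylor coefficient in $t$ of either side is a polynomial in $h$. The formula therefore holds on all of $\mathcal H$. ∎

## References

Statement numbers refer to the arXiv versions where these are listed.

- **[BD]** P. Braam and S. K. Donaldson, *Fukaya–Floer homology and gluing formulae for polynomial invariants*, in The Floer Memorial Volume, Progr. Math. 133, Birkhäuser, 257–281.
- **[DX]** A. Daemi and Y. Xie, *Sutured manifolds and polynomial invariants from higher rank bundles*, Geom. Topol. 24 (2020); arXiv:1701.00571.
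- **[FS1]** R. Fintushel and R. Stern, *Donaldson invariants of 4-manifolds with simple type*, J. Differential Geom. 42 (1995), 577–633.
- **[FS2]** R. Fintushel and R. Stern, *The blowup formula for Donaldson invariants*, Ann. of Math. 143 (1996), 529–546.
- **[KM]** P. Kronheimer and T. Mrowka, *Embedded surfaces and the structure of Donaldson's polynomial invariants*, J. Differential Geom. 41 (1995), 573–734.
- **[MST]** J. Morgan, Z. Szabó and C. Taubes, *A product formula for the Seiberg–Witten invariants and the generalized Thom conjecture*, J. Differential Geom. 44 (1996), 706–788.
- **[M1]** V. Muñoz, *Gluing formulae for Donaldson invariants for connected sums along surfaces*, Asian J. Math. 1 (1997), 785–800; arXiv:dg-ga/9702002.
- **[M2]** V. Muñoz, *Donaldson invariants for connected sums along surfaces of genus 2*, Topology Appl. (2000); arXiv:dg-ga/9702004.
- **[M3]** V. Muñoz, *Ring structure of the Floer cohomology of $\Sigma\times S^1$*, Topology 38 (1999), 517–528.
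- **[M4]** V. Muñoz, *Fukaya–Floer homology of $\Sigma\times S^1$ and applications*, J. Differential Geom. 53 (1999); arXiv:math/9804081.
- **[N1]** P. Newstead, *Stable bundles of rank 2 and odd degree over a curve of genus 2*, Topology 7 (1968), 205–215.
- **[N2]** P. Newstead, *Characteristic classes of stable bundles of rank 2 over an algebraic curve*, Trans. Amer. Math. Soc. 169 (1972), 337–345.
- **[T]** M. Thaddeus, *Conformal field theory and the cohomology of the moduli space of stable bundles*, J. Differential Geom. 35 (1992), 131–149.
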